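\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\diag}{diag}
\newcommand{\Log}{\mathrm{Log}}
\newcommand{\Per}{\mathrm{Per}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\gm}{\mathfrak{m}}
\newcommand{\LN}{\mathbf{L}_N(\mathcal{D})}
\newcommand{\LQ}{\Lambda_{\mathbb{Q}_p}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\theoremstyle{plain}
\newtheorem*{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[prop]{Remark}

\title{Note on the construction of the Iwasawa periods\\ of a filtered $\varphi$-module}
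\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

Fix an odd prime $p$, a topological generator $u$ of $1+p\Zp$ and an integer $N\geq0$.
Write $\cH\subset\Qp[[x]]$ for the ring of analytic functions on the open unit disc, with
its norms $\norm{\sum a_kx^k}_\rho=\max_k|a_k|\rho^k$ for $0<\rho<1$. Put
$\Lambda=\Zp[[x]]$, so that $\LQ=\Lambda[1/p]$ is the subring of bounded functions.

Consider a filtered $\varphi$-module $\cD$ over $\Qp$, of dimension $d$, whose filtration
jumps at $t_1\leq\dots\leq t_d$ (with multiplicities). Perrin-Riou \cite{PR} studies the
module $\LN$ of those $g\in\cH\otimes\cD$ which satisfy
\[
g(u^j\zeta-1)\in\Qp(\zeta)\otimes\varphi^{n+1}\Fil^j\cD
\]
whenever $j\leq t_d$, $n\geq N$ and $\zeta$ is a root of unity of order $p^n$.
An element $g$ has \emph{slope $\leq s$} if
$\norm{(p^{-t_d}\varphi)^{-m}g}_{\rho^{1/p^m}}=O(p^{ms})$ for some $\rho$, or equivalently
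for all $\rho$. It has \emph{slope $\geq0$} if this holds for no $s<0$, and
\emph{slope $0$} if it has slope both $\leq0$ and $\geq0$.

Put $\omega_n=(1+x)^{p^n}-1$, $\xi_0=px$, and $\xi_n=\omega_n/\omega_{n-1}$ for $n\geq1$.
With $f^{(j)}(x)=f(u^{-j}(1+x)-1)$, set
\[
\ell_{n,i}=\prod_{t_i<j\leq t_d}\frac{\xi_n^{(j)}}{p},\qquad
\Log_i=\prod_{n\geq N}\ell_{n,i}\qquad(1\leq i\leq d).
\]
Let $r_i=t_d-t_i$ and $r=r_1$, and let $\nu$ be the largest difference between the
valuations of two eigenvalues of $\varphi$. Let $\delta\geq0$ be the least integer such
that
\begin{equation}\label{eq:h}
h=(p-1)(\delta+1)\quad\text{satisfies}\quad h\geq r\ \text{ and }\ h>\nu .
\end{equation}
This is the integer $\lfloor(\#J-1)/(p-1)\rfloor$ of \cite[\S2.3]{PR}, for the shortest
interval $J$ allowed there.

A basis $\cB=(v_1,\dots,v_d)$ of $\cD$ is \emph{adapted to the filtration} if
$v_i\in\Fil^{t_i}\cD$ for all $i$. Such a basis is \emph{adapted to a refinement} if every
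$\cF_i=\langle v_1,\dots,v_i\rangle$ is stable under $\varphi$. We call it \emph{strongly
divisible} if the $p^{-t_i}\varphi v_i$ and the $v_i$ span the same $\Zp$-lattice. In the
language of \cite{PR}, $\cB$ is then adapted to the filtered $\varphi$-module and spans a
strongly divisible lattice, and weak admissibility means that such a basis exists. In that
case $\nu\leq r$, so $\delta\leq r/(p-1)$; Remark~\ref{rem:bord} shows how to take
$\delta=0$ in the whole range $r<p$.

The purpose of this note is a short proof of the main theorem of \cite{PR}, in the
following form.

\begin{thm}
Let $\cB=(v_1,\dots,v_d)$ be a basis of $\cD$ adapted to the filtration.
\begin{enumerate}
\item The $\cH$-module $\LN$ is free of rank $d$, with elementary divisors
$[\Log_1;\dots;\Log_d=1]$ in $\cH\otimes\cD$.
\item An explicit construction attaches to $\cB$ a basis $\Per(v_1),\dots,\Per(v_d)$ of
$\LN$ whose elements have finite slope. If $\cB$ is strongly divisible, each of them has
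slope $\geq0$ and $\leq\delta$.
\item If $\cB$ is strongly divisible and $\delta=0$, the elements of slope $0$ of $\LN$
are the non-zero elements of $\bigoplus_i\LQ\Per(v_i)$.
\item If $\cB$ is adapted to a refinement, the $\Per(v_i)$ are adapted to the inclusion
$\LN\subset\cH\otimes\cD$: the quotients $\Per(v_i)/\Log_i$ form a basis of
$\cH\otimes\cD$.
\end{enumerate}
\end{thm}

In \cite{PR} the elementary divisors and assertion 4 are obtained for $\delta=0$; here
that hypothesis is not needed. Assertion 2 is announced there for every $\delta$, but the
family constructed is shown to generate $\LN$ only when $\delta=0$, because its
determinant may otherwise have superfluous zeros. We prove it for every $\delta$.

When $\cD$ comes from a crystalline representation, the elements of slope $0$ describe the
image of the Iwasawa regulator, up to Euler factors \cite{jams,PR}. Taking coordinates in a
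basis of periods then turns $p$-adic $L$-functions into bounded series. The first periods
of this kind were the half-logarithms of Pollack \cite{pollack}. Infinite products of
matrices were used for $r=1$ by Sprung \cite{sprung} and by B\"uy\"ukboduk and Lei
\cite{BL}, and for all $r$ in \cite{PR}. Gajek-Leonard and Lei \cite{GL} recently gave such
a product for non-ordinary modular forms of weight at most $p+1$. Both \cite{PR} and
\cite{GL} control denominators by the interpolation estimates of Amice and V\'elu
\cite{AV}. The elementary divisors of the regulator were found by Lei, Loeffler and Zerbes
\cite{LLZ} using Wach modules, and again in \cite{divelem} using the reciprocity law.

We keep from \cite{PR} the shape of the infinite product and the congruences required of
its factors. Two changes shorten the proof. First, the factors come from a B\'ezout
identity in the variable $\omega_{n-1}^{p-1}/p$, and no interpolation estimate is needed.
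For $\delta=0$ they have the closed form \eqref{eq:closed}. (Counting one denominator $p$
for every $p-1$ degrees is a familiar device for Wach modules, see \cite{BLZ}.) Second,
$\LN$ is diagonalised directly, before any period is constructed, by lifting elementary
matrices as in the usual proof of strong approximation for $\SL_d$. This replaces the
theorem on closed submodules, the study of the zeros of the determinant and the computation
of Smith invariants in \cite[\S3]{PR}.

The first part constructs the factors. The second diagonalises $\LN$ and constructs the
periods. Its last paragraph removes the superfluous zeros; it serves only to obtain a basis
when $\delta>0$. The theorem is deduced in the third part.

\section{Some elements of $\cH$}

\subsection{Logarithms}

We use the following classical facts \cite{lazard}. The norms $\norm{\cdot}_\rho$ are
multiplicative, so they extend to quotients. The zeros of a non-zero $f=\sum a_kx^k\in\cH$
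are algebraic over $\Qp$, and their number in $|x|\leq\rho$ is the largest $k$ with
$|a_k|\rho^k=\norm f_\rho$. Finally, $f$ divides $g$ if and only if $g$ vanishes at the
zeros of $f$, multiplicities included.

For an integer $m\geq1$, write $\norm{\cdot}_m$ for the norm of radius
$p^{-1/(p^{m-1}(p-1))}$. The Taylor series gives
$\norm{\log(u^{-j}(1+x))}_m=p^{m-1-1/(p-1)}$. Moreover, for $n\geq1$,
\[
\log(u^{-j}(1+x))=\prod_{k\geq0}\frac{\xi_k^{(j)}}p
=\frac{\omega_{n-1}^{(j)}}{p^{n-1}}\prod_{k\geq n}\frac{\xi_k^{(j)}}p .
\]
The last product takes the value $1$ at $u^j-1$, so its norm is at least $1$. Therefore
\begin{equation}\label{eq:log}
\norm{\omega_{n-1}^{(j)}}_m\leq p^{m-n-1/(p-1)},\qquad \norm{\Log_i}_m\asymp p^{mr_i},
\end{equation}
where $\asymp$ means that the ratio stays between two positive constants as $m$ varies.
The zeros of $\ell_{n,i}$ are the $u^j\zeta-1$ with $t_i<j\leq t_d$ and $\zeta$ of order
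$p^n$. For $n\geq N$ these are the zeros of $\Log_i$, and they are simple.

\subsection{A B\'ezout identity}

From here on we use only the inequalities \eqref{eq:h}, not the minimality of $\delta$.

\begin{lem}\label{lem:xi}
For $n\geq0$ and $1\leq i\leq d$ there is an explicit element
$\Xi_{n,i}=a_{n,i}\ell_{n,i}$, equal to $1$ if $r_i=0$, such that
\begin{enumerate}
\item[(a)] $a_{n,i}\in p^{-\delta}\Lambda$ and $a_{n,i}(0)\in1+p\Zp$;
\item[(b)] $\Xi_{n,i}\equiv1\bmod\ell_{m,1}\cH$ for $0\leq m<n$;
\item[(c)] $\norm{\Xi_{n,i}-1}_m\leq p^{-(n-m)h}$ for $1\leq m\leq n$.
\end{enumerate}
\end{lem}

\begin{proof}
Take $a_{0,i}=1$, and let $n\geq1$. Cut $\{t_1+1,\dots,t_1+h\}$ into blocks
$J_0,\dots,J_\delta$ of $p-1$ consecutive integers, and put
\[
w=\frac{\omega_{n-1}^{p-1}}p,\qquad w_b=\frac1p\prod_{j\in J_b}\omega_{n-1}^{(j)} .
\]
The $\omega_{n-1}^{(j)}$ lie in the maximal ideal $\gm$ of $\Lambda$ and are congruent to
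$\omega_{n-1}$ modulo $p$. As $p-1\geq2$, any product of $p-1$ of them lies in $pw+p\gm$.
Since $\xi_n=\sum_{k=1}^p\binom pk\omega_{n-1}^{k-1}$, this gives
\[
w_b\in w+\gm,\qquad \xi_n^{(j)}/p\in1+w+\gm .
\]
Let $W$ be an indeterminate. The monic polynomials
\[
F(W)=\prod_{t_i<j\leq t_d}\bigl(W-w+\xi_n^{(j)}/p\bigr),\qquad
G(W)=\prod_{b=0}^{\delta}(W-w+w_b)
\]
thus belong to $\Lambda[W]$, and reduce modulo $\gm$ to the coprime polynomials
$(W+1)^{r_i}$ and $W^{\delta+1}$. By Nakayama's lemma $F$ is invertible in
$\Lambda[W]/(G)$. So $AF=1+BG$ for unique $A,B\in\Lambda[W]$ with $\deg A\leq\delta$.
Put $a_{n,i}=A(w)$. Substituting $W=w$, we find
\[
\Xi_{n,i}=A(w)\,\ell_{n,i}=1+B(w)\,w_0\cdots w_\delta .
\]
Now (a) holds because $w\in p^{-1}x\Lambda$ and the constant coefficient of $A$ lies in
$1+\gm$. Next, (b) holds because $\ell_{m,1}$ divides $w_0\cdots w_\delta$ for $m<n$, as
$h\geq r$. Finally (c) holds because, by \eqref{eq:log}, $\norm w_m$ and $\norm{w_b}_m$
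are at most $p^{-(n-m)(p-1)}\leq1$.
\end{proof}

\begin{rem}
If $\delta=0$, then $A=F(w-w_0)^{-1}$, and for $n\geq1$
\begin{equation}\label{eq:closed}
\Xi_{n,i}=\prod_{t_i<j\leq t_d}\frac{\xi_n^{(j)}}{\xi_n^{(j)}-\Omega_{n-1}},
\qquad\text{where}\quad\Omega_{n-1}=\prod_{k=1}^{p-1}\omega_{n-1}^{(t_1+k)} .
\end{equation}
Each denominator is $p$ times a unit of $\Lambda$.
\end{rem}

We shall also need the Chinese remainder theorem in $\cH$, in the following form.

\begin{cor}\label{cor:crt}
For every sequence $(c_n)_{n\geq0}$ in $\Qp$ there is an $f\in\cH$ with
$f\equiv c_n\bmod\ell_{n,1}$ for all $n$.
\end{cor}

\begin{proof}
Put $f_0=c_0$ and $f_n=f_{n-1}+(c_n-f_{n-1})(1-\Xi_{n,1})^{k_n}$ with $k_n\geq1$. By (b),
$f_n\equiv c_m\bmod\ell_{m,1}$ for all $m\leq n$. By (c), we can choose $k_n$ so that
$\norm{f_n-f_{n-1}}_{n-1}\leq p^{-n}$ for $n\geq2$. Take $f=\lim f_n$.
\end{proof}

\section{Modules attached to a filtered $\varphi$-module}

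We identify $\cD$ with $\Qp^d$ by means of $\cB$. The norm of a vector or a matrix is the
largest norm of an entry. Let $\Phi$ be the matrix of $p^{-t_d}\varphi$, so that $g$ has
slope $\leq s$ if and only if $\norm{\Phi^{-m}g}_m=O(p^{ms})$. Define the integer $\kappa$
by
\[
p^\kappa=\norm{\diag(p^{-r_i})\,\Phi^{-1}} .
\]
The basis $\cB$ is strongly divisible if and only if
$\diag(p^{-r_i})\Phi^{-1}\in\GL_d(\Zp)$, and then $\kappa=0$.

Put $\ell_n=\diag(\ell_{n,1},\dots,\ell_{n,d})$. A vector lies in $\Fil^j\cD$ exactly when
its $i$-th coordinate vanishes for all $i$ with $t_i<j$. The definition of $\LN$ therefore
reads
\begin{equation}\label{eq:L}
\LN=\bigcap_{n\geq N}\Phi^{n+1}\ell_n\cH^d .
\end{equation}

\subsection{Elementary divisors}

\begin{prop}\label{prop:smith}
There is a $U\in\SL_d(\cH)$ such that $\LN=U\diag(\Log_i)\,\cH^d$. Consequently, $d$
elements of $\LN$ form a basis if and only if their determinant is $\prod_i\Log_i$ times
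a unit of $\cH$.
\end{prop}

\begin{proof}
By Gaussian elimination, $\Phi^{n+1}=U_n\Delta_n$, where $\Delta_n$ is diagonal and $U_n$
is a product of elementary matrices $1+cE_{ab}$ ($a\neq b$, $c\in\Qp$), in number bounded
in terms of $d$. After inserting factors with $c=0$, we may assume that the sequence of
positions $(a,b)$ is the same for all $n$. Applying Corollary~\ref{cor:crt} to each factor
gives a $U\in\SL_d(\cH)$ with $U\equiv U_n\bmod\ell_{n,1}$ for all $n$. Since
$\ell_n\cH^d$ contains $\ell_{n,1}\cH^d$,
\[
\Phi^{n+1}\ell_n\cH^d=U_n\ell_n\cH^d=U\ell_n\cH^d .
\]
It remains to intersect over $n\geq N$.
\end{proof}

\subsection{Construction of elements of finite slope}

Put $T_n=\diag(\Xi_{n,1},\dots,\Xi_{n,d})$ and, for $n\geq N$,
\[
P_n=(\Phi^{n+1}T_n\Phi^{-n-1})\cdots(\Phi^{N+1}T_N\Phi^{-N-1}).
\]

\begin{prop}\label{prop:product}
The $P_n$ converge to a matrix $P\in M_d(\cH)$ whose columns belong to $\LN$ and have
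slope $\leq\delta+\kappa$. We have $\det P=E\prod_i\Log_i$ with $E\in\cH$ and $E(0)\neq0$.
If $\delta=0$, then $E$ is a unit and the columns of $P$ form a basis of $\LN$.
\end{prop}

\begin{proof}
For $n\geq m\geq N$, regrouping the factors gives
\begin{equation}\label{eq:split}
\Phi^{-m-1}P_n=Z_{m,n}\cdot(T_m\Phi^{-1})\cdots(T_N\Phi^{-1})\,\Phi^{-N},
\end{equation}
where $Z_{m,n}=(\Phi^{n-m}T_n\Phi^{m-n})\cdots(\Phi\,T_{m+1}\Phi^{-1})$. We apply the three
parts of Lemma~\ref{lem:xi} to this identity.

By (c), for $m\geq1$,
\[
\norm{\Phi^kT_{m+k}\Phi^{-k}-1}_m\leq\gamma_k:=p^{-kh}\norm{\Phi^k}\,\norm{\Phi^{-k}} .
\]
The spectral radius formula gives $\gamma_k^{1/k}\to p^{\nu-h}<1$, so $\gamma_k\to0$. Hence
$Z_{m,n}$ converges for $\norm\cdot_m$ as $n\to\infty$, and
$\norm{Z_{m,n}}_m\leq\prod_k\max(1,\gamma_k)$, a bound independent of $m$ and $n$. As $m$
is arbitrary, $P_n$ converges in $M_d(\cH)$.

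By (a), $p^{r_i}\Xi_{k,i}\in p^{-\delta}\Lambda$. Each factor
$T_k\Phi^{-1}=\diag(p^{r_i}\Xi_{k,i})\diag(p^{-r_i})\Phi^{-1}$ thus has norm at most
$p^{\delta+\kappa}$, and $\norm{\Phi^{-m}P}_m=O(p^{m(\delta+\kappa)})$.

By (b), $Z_{m,n}\equiv1\bmod\ell_{m,1}$. Since $T_m\cH^d\subset\ell_m\cH^d$, the columns of
\eqref{eq:split} lie in $\ell_m\cH^d$. This is a vanishing condition, so it passes to the
limit, and by \eqref{eq:L} the columns of $P$ lie in $\LN$.

Finally $E=\prod_{n\geq N}\prod_ia_{n,i}$. This product converges because $\Xi_{n,i}$ and
$\ell_{n,i}$ both tend to $1$. By (a), $E(0)\in1+p\Zp$, and $E\in\Lambda^\times$ if
$\delta=0$. In that case Proposition~\ref{prop:smith} shows that the columns form a basis.
\end{proof}

\subsection{Construction attached to a refinement}

Suppose in this paragraph that $\cB$ is adapted to a refinement, so that $\Phi$ is upper
triangular. With the induced filtration, $\cF_i$ is a filtered $\varphi$-module with jumps
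$t_1,\dots,t_i$ and adapted basis $(v_1,\dots,v_i)$. Its invariants $r$, $\nu$, $\kappa$ do
not exceed those of $\cD$. Let $P^{[i]}$ be the matrix which
Proposition~\ref{prop:product} attaches to it, with the same $\delta$ as for $\cD$, and
put $y_i=P^{[i]}v_i$.

\begin{prop}\label{prop:refinement}
The $y_i$ form a basis of $\cH\otimes\cD$, and the $g_i=\Log_i\,y_i$ form a basis of $\LN$.
The $g_i$ have slope $\leq\delta+\kappa$, and slope $\geq0$ if $\cB$ is strongly divisible.
\end{prop}

\begin{proof}
Every factor of $P^{[i]}$ is upper triangular with last diagonal entry $1$. So
$y_i\in v_i+\cH\otimes\cF_{i-1}$, and $\det(y_1,\dots,y_d)=1$. The element $y_i$ satisfies
the conditions defining $\LN$ for $j\leq t_i$, and $\Log_i$ vanishes at the points with
$t_i<j\leq t_d$. Hence $g_i\in\LN$, and the $g_i$ form a basis by
Proposition~\ref{prop:smith}. By \eqref{eq:log} and Proposition~\ref{prop:product},
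\[
\norm{\Phi^{-m}g_i}_m=\norm{p^{mr_i}\Log_i}_m\,\norm{(p^{-t_i}\varphi)^{-m}y_i}_m
=O(p^{m(\delta+\kappa)}).
\]
If $\cB$ is strongly divisible, then $|\Phi_{ii}|=p^{r_i}$. The $i$-th coordinate
$\Phi_{ii}^{-m}\Log_i$ of $\Phi^{-m}g_i$ then has norm $\asymp1$, so $g_i$ has slope
$\geq0$.
\end{proof}

\begin{rem}\label{rem:same}
For $\delta=0$ this is the basis of Proposition~\ref{prop:product} up to units of
$\Lambda$. Indeed, by \eqref{eq:closed}, the restriction of $T_n$ to $\cF_i$ is
$\Xi_{n,i}$ times the corresponding matrix for $\cF_i$. Hence
$Pv_i=(\prod_{n\geq N}a_{n,i})\,g_i$.
\end{rem}

\subsection{Removal of the superfluous zeros}

When $\delta>0$, the function $E$ may vanish. We divide out its zeros one at a time, as
Potapov \cite{potapov} does for complex matrix functions. To stay over $\Qp$ without
increasing any norm, we use a Gr\"obner basis for a term order which takes the size of the
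coefficients into account, as in \cite{CM,CVV}.

\begin{lem}\label{lem:zero}
Let $Y\in M_d(\cH)$, and let $\alpha\neq0$ be an algebraic zero of $\det Y$. Let $q$ be
its monic minimal polynomial over $\Qp$, let $\sigma=|\alpha|$, and let $l$ be the least
integer with $\sigma^l\leq1/p$. There is an $R\in q^{-1}M_d(\LQ)$ such that
\[
YR\in M_d(\cH),\quad q\det R\in\LQ^\times,\quad R\equiv1\bmod x^l,\quad
\norm R_\rho\leq1\ \text{ for all }\rho<1 .
\]
\end{lem}

\begin{proof}
Choose a non-zero column $z\in\Qp(\alpha)^d$ with $Y(\alpha)z=0$. The rows
$f\in\Qp[x]^d$ with $f(\alpha)z=0$ form a subspace $I$ of codimension $e=\deg q$. Let
$\epsilon_1,\dots,\epsilon_d$ be the standard rows, and order the terms $cx^k\epsilon_i$
lexicographically by $(|c|\sigma^k,k,i)$. Let $e_i$ be the least $k$ such that
$x^k\epsilon_i$ is the largest term of an element of $I$; it exists because
$q\epsilon_i\in I$. Call the monomials $x^k\epsilon_i$ with $k<e_i$ \emph{reduced}. By the
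choice of the $e_i$, they are linearly independent modulo $I$.

Let $Q$ be a matrix whose $i$-th row lies in $I$ and has largest term $x^{e_i}\epsilon_i$.
Expand $\det Q$ into products $cx^k$ of $d$ terms, and order these by $(|c|\sigma^k,k)$.
The product of the largest terms of the rows is strictly larger than every other product.
Indeed, in a tie, the term taken from row $i$ has the size and degree of $x^{e_i}$, so it
lies in a column of index $\leq i$; as this holds for all $i$, it lies in column $i$. Thus
$\det Q$ has exactly $\sum e_i$ zeros in $|x|\leq\sigma$. Since $Q(\alpha)z=0$, they
include the roots of $q$. So $\sum e_i\geq e$. It follows that $\sum e_i=e$ and that the
reduced monomials span a complement of $I$.

We may therefore take for the $i$-th row of $Q$ the unique element of $I$ which is
$x^{e_i}\epsilon_i$ plus a combination of reduced monomials. Its largest term is
$x^{e_i}\epsilon_i$, because it cannot be a multiple of a reduced monomial. Now column $i$
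of $Q$ has degree $e_i$, attained only on the diagonal, and row $i$ has norm
$\sigma^{e_i}$ at radius $\sigma$. In particular $\det Q$ is monic of degree $e$, so
$\det Q=q$.

Put $R'=Q^{-1}Q(0)$, so that $R'(0)=1$ and $\det R'=q(0)/q$. By Cramer's rule, each entry
of $qYQ^{-1}$ is the determinant of $Q$ with one row replaced by a row of $Y$. It vanishes
at $\alpha$, hence $YR'\in M_d(\cH)$. Likewise each entry of $qR'$ is the determinant of
$Q$ with one column replaced by a column of $Q(0)$. It has degree $\leq e$, and norm
$\leq\sigma^e$ at radius $\sigma$. Hence
$\norm{qR'}_\rho\leq\max(\rho,\sigma)^e=\norm q_\rho$, that is, $\norm{R'}_\rho\leq1$ for
all $\rho$.

Letting $\rho$ increase to $\sigma$, we see that the coefficient of $x^k$ in $R'$ has norm
at most $\sigma^{-k}$. For $k<l$ this is less than $p$, so the coefficient lies in
$M_d(\Zp)$. The truncation $R''$ of $R'$ modulo $x^l$ is therefore in $\GL_d(\Lambda)$,
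and $R=R'(R'')^{-1}$ has the required properties.
\end{proof}

\begin{prop}\label{prop:basis}
Repeated use of Lemma~\ref{lem:zero} turns $P$ into a matrix $P'$ whose columns form a
basis of $\LN$ and have slope $\leq\delta+\kappa$. If $\delta=0$, then $P'=P$.
\end{prop}

\begin{proof}
Put $C=U\diag(\Log_i)$, with $U$ as in Proposition~\ref{prop:smith}. Then $P=CY_0$ with
$Y_0\in M_d(\cH)$ and $\det Y_0=E$. List the zeros $\alpha_1,\alpha_2,\dots$ of $E$, up to
conjugacy and with multiplicities; none is $0$. Define $Y_k=Y_{k-1}R_k$ by applying the
lemma to $Y_{k-1}$ and $\alpha_k$. If the list is finite, let $Y'$ be the last $Y_k$.
Otherwise $|\alpha_k|\to1$, so the corresponding integers $l_k$ tend to infinity. For
$\rho<\rho'<1$ we have
\[
\norm{Y_k-Y_{k-1}}_\rho\leq(\rho/\rho')^{l_k}\norm{Y_0}_{\rho'},
\]
so $Y_k$ has a limit $Y'\in M_d(\cH)$. On each closed disc $|x|\leq\rho$, the function
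$\det Y_k$ eventually has no zero, and then has constant absolute value $|E(0)|$. In both
cases, therefore, $Y'\in\GL_d(\cH)$, and the columns of $P'=CY'$ form a basis of $\LN$.
Since $P'=\lim PR_1\cdots R_k$ and $\norm{R_k}_m\leq1$, we have
$\norm{\Phi^{-m}P'}_m\leq\norm{\Phi^{-m}P}_m$ for all $m$.
\end{proof}

\section{Consequences}

\begin{proof}[Proof of the theorem]
Assertion 1 is Proposition~\ref{prop:smith}. Define $\Per(v_i)$ to be the element $g_i$ of
Proposition~\ref{prop:refinement} if $\cB$ is adapted to a refinement, and the $i$-th
column of $P'$ otherwise. (For $\delta=0$ this is in both cases $Pv_i$, up to a unit of
$\Lambda$, by Remark~\ref{rem:same}.) These elements form a basis of $\LN$ and have slope
$\leq\delta+\kappa$. This gives assertion 4 and the first half of assertion 2.

Suppose from now on that $\cB$ is strongly divisible, and let $\Pi$ be the matrix of the
$\Per(v_i)$. Then $\kappa=0$ and $|\det\Phi|=p^{r_1+\dots+r_d}$. By
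Proposition~\ref{prop:smith} and \eqref{eq:log},
\begin{equation}\label{eq:det}
\norm{\det(\Phi^{-m}\Pi)}_m\asymp1 .
\end{equation}

If $\delta=0$, then $\norm{\Phi^{-m}\Pi}_m$ is bounded. By \eqref{eq:det} and Cramer's
rule, so is $\norm{(\Phi^{-m}\Pi)^{-1}}_m$. Every non-zero element $g=\Pi f$ of $\LN$,
with $f\in\cH^d$, thus satisfies
\[
\norm{\Phi^{-m}g}_m\asymp\norm f_m .
\]
The right side is positive and non-decreasing in $m$, and it is bounded exactly when
$f\in\LQ^d$. So $g$ has slope $\geq0$, and it has slope $0$ exactly when $f\in\LQ^d$. This
proves assertion 3, and assertion 2 for $\delta=0$.

There remains the lower bound in assertion 2 for $\delta>0$. For a refinement it is part
of Proposition~\ref{prop:refinement}. Otherwise, \eqref{eq:det} shows that at least one
$\Per(v_k)$ has slope $\geq0$. We complete the construction by adding the first such
element to each $\Per(v_i)$ of negative slope, if there is any. The result is still a
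basis, and all its elements have slope $\geq0$ and $\leq\delta$.
\end{proof}

\begin{rem}\label{rem:bord}
If $\cB$ is strongly divisible, then $\norm\Phi=p^r$ and $\norm{\Phi^{-1}}=1$, whence
$\nu\leq r$. Thus $\delta=0$ whenever $r<p$, except when $\nu=r=p-1$. In that case too the
theorem holds with $\delta=0$, provided that $P$ is taken to be a limit point of $(P_n)$.
Indeed, $h=r$ gives $\gamma_k\leq1$, so $\norm{Z_{m,n}}_m\leq1$, and by \eqref{eq:split}
the $P_n$ are bounded for every $\norm\cdot_m$. As $\Qp$ is locally compact, a subsequence
converges coefficient by coefficient, hence in $M_d(\cH)$. The same holds for the $\cF_i$,
whose bases are again strongly divisible. The inequality $h>\nu$ was used nowhere else.
\end{rem}

\end{document}
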